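# Thick Pacing Markets: A Dimension That Governs Uniqueness, Incentives, and Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budget pacing in second price auctions behaves badly in the worst case and well in experiments. We identify the property of valuations that separates the two. The *niche number* $r_\varepsilon$ counts how many buyers can each outbid the others by a margin $\varepsilon$ on some good. Suppose that no buyer contributes more than a share $\beta$ of revenue and that $\varepsilon$ and $\beta r_\varepsilon$ are small. We prove that all pacing equilibria then have nearly the same prices and utilities, that adaptive pacing comes close to these prices from any starting point, and that buyers gain little on average by misreporting. For families of valuations closed under mixing, bounded niche numbers are also necessary for near-uniqueness and for near-truthfulness. For valuations of rank $d\ge4$, equilibrium revenues differ by a fraction $O(\beta^{2/(d-1)})$ and gains from misreporting are $O(\beta^{2/(d+1)})$; both exponents are tight. For arbitrary budgets we give a polynomial-time approximation scheme at every fixed rank, and show that exact equilibria are PPAD-complete at rank 4. We also prove that second price pacing never raises more revenue than first price pacing.

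## 1. Introduction

Advertising platforms sell impressions through a very large number of small auctions, while advertisers set one budget for a whole campaign. A common way to reconcile the two is to scale all of a buyer's bids by a pacing multiplier. Conitzer, Kroer, Sodomka, and Stier-Moses (2022a), henceforth CKSS, formalized the steady state of this system as a *second price pacing equilibrium* (SPPE) and proved that one always exists.

Their examples and their experiments point in opposite directions. In the examples, two equilibria differ in revenue by a factor of more than thirty, a small misreport multiplies a buyer's utility, and best responses cycle. Later work showed that even approximate equilibria are PPAD-hard to find. In the experiments, equilibria rarely differ, adaptive pacing tracks the static solution, and the incentive to misreport fades as buyers are added. CKSS asked which realistic assumptions on the primitives would give tractability or stronger results, and what can be said about dynamic and multi-slot markets.

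Having many small buyers is not enough, because a market can consist of many disjoint copies of a bad example. What must be limited is the number of buyers who can simultaneously have a good to themselves. We call this the niche number $r_\varepsilon$. It depends only on the valuation matrix. It is bounded for matrices of fixed rank, such as those produced by factor models of click-through rates, and independent noise increases it by only a logarithmic factor.

Our main result, Theorem 1, shows that markets with small buyers and few niches are well behaved. Every SPPE is close in prices and utilities to a single benchmark, the first price pacing equilibrium, which a convex program computes. Misreports of values and budgets are nearly useless on average. Theorem 2 gives the converse, and Theorem 3 gives the exact exponents for rank $d$. No smoothness or independence is assumed, and ties may be broken in any way that is consistent with equilibrium.

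The same number controls computation. An $\varepsilon$-approximate SPPE can be found in time exponential only in $r_\varepsilon$, however many buyers and goods there are and however large their budgets (Theorem 4). Exact equilibria remain hard at rank 4 (Theorem 5). The price guarantee extends to adaptive pacing with randomly arriving goods (Theorem 6), and the revenue guarantee extends to VCG and GSP position auctions (Theorem 7).

Our guarantees on prices and incentives are approximate and aggregate. A few buyers may still hold niches, and their outcomes may vary widely. This cannot be avoided, since a small bad example can always be placed beside a large thick market.

**Presentation of results.** Section 2 reviews related work and Section 3 gives the definitions. Section 4 proves the main theorem. Section 5 bounds niche numbers and proves the converse. Section 6 treats computation, and Section 7 treats dynamic and multi-slot markets. Section 8 concludes. The e-companion contains the four deferred proofs.

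## 2. Related work

Chen et al. (2024) proved that finding an SPPE is PPAD-complete. Chen and Li (2025) and Liu (2026) extended hardness to constant approximations. Exact polynomial algorithms are known for a constant number of buyers (Yan et al. 2026) or goods (Huang et al. 2026). Our algorithm is approximate, but allows both numbers to grow.

The closest work is Afiouni and Kroer (2026b). They prove uniqueness and convergence in smooth fluid markets whose spending Jacobian is diagonally dominant. They verify this condition for logit valuations with many comparable rivals on every item type, and they treat finite markets that are close to such fluid markets. Earlier, Balseiro and Gur (2019) proved convergence under strong monotonicity. These results give exact uniqueness under conditions on the spending map. We obtain approximate uniqueness and incentive guarantees for arbitrary finite markets, under a condition on valuations that is also necessary. Gaitonde et al. (2023) prove welfare and regret bounds without convergence.

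Our benchmark is due to Borgs et al. (2007) and Conitzer et al. (2022b); Afiouni and Kroer (2026a) extend it to position auctions. Lemma 1 below is a form of the argument by which Conitzer et al. (2022b) prove its uniqueness. That paper found in simulations that it raises at least as much revenue as an SPPE. Proposition 1 proves that it always does.

Vanishing incentives in large markets are studied by Roberts and Postlewaite (1976), Cole and Tao (2016), Azevedo and Budish (2019), and Nguyen (2026), among others. The idea that perfect competition needs close substitutes, and not only small traders, goes back at least to Ostroy and Zame (1994). Kroer et al. (2022) use low rank to compress Fisher markets. As $\varepsilon\to0$, the niche number becomes the tropical rank (Develin et al. 2005) of the matrix of log-valuations.

## 3. Pacing Games and the Niche Number

There are $n\ge2$ buyers and $m$ divisible goods. Buyer $i$ has valuations $v_{ij}\ge0$ and a budget $B_i>0$. Every good is valued by someone. Given multipliers $\alpha$, buyer $i$ bids $\alpha_iv_{ij}$. Let $h_j(\alpha)$ and $p_j(\alpha)$ be the highest and second-highest bids on good $j$. An allocation $x$ is *valid* for $\alpha$ if only highest bidders receive a share of a good and every good with a positive bid is fully allocated.

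**Definition 1 (Pacing equilibria).** A vector $\alpha\in[0,1]^n$ and a valid $x$ form an SPPE if each spend $s_i=\sum_jx_{ij}p_j(\alpha)$ is at most $B_i$, with equality when $\alpha_i<1$. A *first price pacing equilibrium* (FPPE) is defined in the same way with $h_j$ in place of $p_j$.

We call buyer $i$ *paced* if $\alpha_i<1$. Equilibrium multipliers are positive, since a zero bid spends nothing. We use the following known facts.

- An SPPE exists. In it, each buyer's bundle maximizes her utility $u_i=\sum_jx_{ij}(v_{ij}-p_j)$ among all bundles in $[0,1]^m$ that she can afford at the prices $p_j=p_j(\alpha)$ (CKSS).
- An FPPE exists, has unique multipliers, and can be computed in polynomial time (Conitzer et al. 2022b).

Fix an FPPE $(\alpha^*,x^*)$. Write $p_j^*=h_j(\alpha^*)>0$ for its prices, $s_i^*$ for its spends, $u_i^*=(1/\alpha_i^*-1)s_i^*$ for its utilities, and $R=\sum_jp_j^*$ for its revenue. The *largest market share* is
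$$\beta=\max_i s_i^*/R\ \le\ \max_i B_i/R .$$
Sums over sets are written $B(A)$, $s^*(A)$, $p^*(J)$, and so on.

**Definition 2 (Niche number).** Let $0<\varepsilon<1$. An *$\varepsilon$-niche family* of size $k$ consists of buyers $i_1,\dots,i_k$, goods $j_1,\dots,j_k$, and weights $\lambda_1,\dots,\lambda_k>0$ such that
$$\lambda_a v_{i_aj_b}<(1-\varepsilon)\,\lambda_b v_{i_bj_b}\qquad\text{for all }a\ne b .$$
The *niche number* $r_\varepsilon=r_\varepsilon(V)$ is the largest size of such a family.

The buyers in a family are distinct, and so are the goods. Hence $1\le r_\varepsilon\le\min(n,m)$. Rescaling or duplicating buyers or goods leaves $r_\varepsilon$ unchanged.

To measure incentives, let buyer $i$ report any valuation vector and any budget while the others report truthfully. Let $\hat u_i$ be the supremum of her true utility over all such reports and all resulting SPPE in which she stays within her true budget. Her *gain from misreporting* at a given SPPE is $G_i=\hat u_i-u_i$.

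We aggregate gains as $\sum_i\alpha_i^*G_i/R$. Buyer $i$ receives value $s_i^*/\alpha_i^*$ in the FPPE. So this quantity is the spend-weighted average of the gain as a fraction of value received.

## 4. Equilibrium Analysis

Let $H(z)=z\ln(e/z)$ for $z\le1$, and $H(z)=1$ for $z>1$. Define
$$\Phi=\int_0^1\min\{1,\beta r_\varepsilon\}\,d\varepsilon,\qquad \Psi=\inf_{0<\varepsilon<1}\big\{\varepsilon+H(2\beta r_\varepsilon)\big\}.$$
Since $r_\varepsilon$ is nonincreasing, $\Phi\le\varepsilon+\min\{1,\beta r_\varepsilon\}$ for every $\varepsilon$. In particular $\Phi\le\Psi$.

**Theorem 1.** *In every market, every SPPE satisfies:*

*(a)* $\ (1-\Phi)R\le\sum_jp_j\le R\ $ *and* $\ \|p-p^*\|_1\le2\Phi R$.

*(b)* $\ \sum_i\alpha_i^*|u_i-u_i^*|\le2\Psi R\ $ *and* $\ \sum_i\alpha_i^*G_i\le2\Psi R$.

### 4.1. Prices and Revenue

Let $F_A(\alpha,x)=\sum_{i\in A}\sum_jx_{ij}h_j(\alpha)$ be what the buyers in $A$ would pay at first prices.

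**Lemma 1.** *Let $x$ and $x'$ be valid for nonnegative vectors $\alpha$ and $\alpha'$. Put $A=\{i:\alpha_i<\alpha_i'\}$ and $J=\{j:h_j(\alpha)<h_j(\alpha')\}$. Under $x$, every good with a positive bid that is shared by a buyer in $A$ lies in $J$. Under $x'$, all of $J$ goes to $A$. Hence $F_A(\alpha,x)\le F_A(\alpha',x')$, strictly if the left side is positive.*

*Proof.* If $i\in A$ wins part of $j$ under $x$ with a positive bid, then $h_j(\alpha)=\alpha_iv_{ij}<\alpha_i'v_{ij}\le h_j(\alpha')$. If $j\in J$ and $x'_{kj}>0$, then $\alpha_k'v_{kj}=h_j(\alpha')>\alpha_kv_{kj}$, so $k\in A$. Therefore
$$F_A(\alpha,x)\le\sum_{j\in J}h_j(\alpha)\le\sum_{j\in J}h_j(\alpha')\le F_A(\alpha',x'),$$
and the middle inequality is strict if $J\neq\emptyset$. ∎

Let $\Delta=\sum_j\big(p_j^*-p_j(\alpha^*)\big)$ be the total gap between the top two bids at the FPPE. This one computable number confines all SPPE.

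**Proposition 1.** *Every SPPE has $\alpha\ge\alpha^*$ and*
$$\sum_j(p_j-p_j^*)_+\ \le\ \sum_j(p_j^*-p_j)_+\ \le\ \Delta .$$
*In particular, its revenue lies in $[R-\Delta,R]$.*

*Proof.* Suppose $A=\{i:\alpha_i<\alpha_i^*\}$ is nonempty. Its members are paced in the SPPE, so $F_A(\alpha,x)\ge B(A)\ge F_A(\alpha^*,x^*)$. This contradicts Lemma 1. Thus $\alpha\ge\alpha^*$ and $p_j\ge p_j(\alpha^*)$, which gives the second inequality.

Now apply Lemma 1 with $A=\{i:\alpha_i^*<\alpha_i\}$ and $J=\{j:p_j^*<h_j(\alpha)\}$. The members of $A$ are paced in the FPPE, where they buy only from $J$. In the SPPE they buy all of $J$. Hence $p(J)\le B(A)\le p^*(J)$. Outside $J$ we have $p_j\le h_j(\alpha)\le p_j^*$. So $\sum_jp_j\le R$, which is the first inequality. ∎

*Proof of Theorem 1(a).* It suffices to show that $\Delta\le\Phi R$. Let $g_i$ be the largest value of $1-p_j(\alpha^*)/p_j^*$ over goods with $x_{ij}^*>0$, and let $g_i=0$ if there are none. Then $\Delta\le\sum_ig_is_i^*$.

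The buyers with $g_i>\varepsilon$, together with their maximizing goods and the weights $\alpha_i^*$, form an $\varepsilon$-niche family. So they spend at most $\min\{1,\beta r_\varepsilon\}R$ in total. Integrating over $\varepsilon$ gives $\sum_ig_is_i^*\le\Phi R$. ∎

### 4.2. Utilities and Misreporting

Fix $\varepsilon$, and let $N_j=\{k:\alpha_k^*v_{kj}\ge(1-\varepsilon)p_j^*\}$ be the set of serious bidders on good $j$. For a buyer with $s_i^*>0$, let $j(i)$ minimize $s^*(N_j)$ over the goods with $x^*_{ij}>0$. Put $D_i=s^*(N_{j(i)})\ge s_i^*$. Thus $D_i$ measures the depth of the thinnest auction that she wins.

**Lemma 2.** *If $s_i^*>0$, then $\alpha_i^*(\hat u_i-u_i^*)\le(\varepsilon+s_i^*/D_i)\,s_i^*$. If $s_i^*=0$, then $\hat u_i\le u_i^*=0$.*

*Proof.* Fix a report by $i$ and a resulting SPPE $(\alpha',x')$ in which she stays within her true budget. She receives $y_j=x'_{ij}$ at the unit price $c_j=\max_{k\ne i}\alpha_k'v_{kj}$. For $0\le t<1$, put
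$$A_t=\{k\ne i:\alpha_k'<(1-t)\alpha_k^*\},\qquad J_t=\{j:c_j<(1-t)p_j^*\}.$$
The members of $A_t$ are paced. Every good on which they spend lies in $J_t$ and costs at most $c_j$ per unit. Hence
$$B(A_t)\le\sum_{j\in J_t}(1-y_j)c_j\le(1-t)\,p^*(J_t).\tag{1}$$
Every FPPE winner of a good in $J_t$, other than $i$, belongs to $A_t$. So $p^*(J_t)\le B(A_t)+\sum_{j\in J_t}x_{ij}^*p_j^*$. Combining this with (1),
$$\sum_{j\in J_t}\big[p_j^*-(1-y_j)c_j\big]\le\sum_{j\in J_t}x_{ij}^*p_j^*\le s_i^*.\tag{2}$$
Each term on the left exceeds $tp_j^*$ and is at least $y_jp_j^*$. We draw three conclusions.

1. Taking $t=0$ gives $\sum_{j\in J_0}y_jp_j^*\le s_i^*$.
2. If $J_t\ne\emptyset$, then $J_t$ contains a good with $x_{ij}^*>0$.
3. We have $t\,p^*(J_t)\le s_i^*$, so (1) gives $t\,B(A_t)\le(1-t)s_i^*$.

Let $\tau=\max_j(1-c_j/p_j^*)_+$ be the largest discount that she faces. If $s_i^*=0$, then $\tau=0$ by the second conclusion. Otherwise we claim that $\tau\le\varepsilon+s_i^*/D_i$.

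Suppose $\tau>\varepsilon$. The second conclusion, with $t$ just below $\tau$, shows that $\tau$ is attained at a good $j$ with $x_{ij}^*>0$. Now take any $t\in[0,\tau-\varepsilon)$. Every $k\in N_j\setminus\{i\}$ satisfies
$$\alpha_k'v_{kj}\le(1-\tau)p_j^*<(1-t)(1-\varepsilon)p_j^*\le(1-t)\alpha_k^*v_{kj},$$
so $k\in A_t$. The third conclusion gives $t(D_i-s_i^*)\le(1-t)s_i^*$, that is, $t\le s_i^*/D_i$. This proves the claim.

Finally, using $\alpha_i^*v_{ij}\le p_j^*$ and the first conclusion,
$$\alpha_i^*\sum_jy_j(v_{ij}-c_j)=\sum_jy_j(\alpha_i^*v_{ij}-c_j)+(1-\alpha_i^*)\sum_jy_jc_j\le\tau s_i^*+(1-\alpha_i^*)B_i .$$
The last term equals $(1-\alpha_i^*)s_i^*=\alpha_i^*u_i^*$. ∎

Few niches force most auctions to be deep. The proof uses the Caro–Wei argument for Turán's theorem. In the rest of this section, sums involving $D_i$ run over buyers with $s_i^*>0$.

**Lemma 3.** $\ \sum_i(s_i^*)^2/D_i\le H(2\beta r_\varepsilon)\,R$.

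*Proof.* For $z>0$, let $S_z=\{i:s_i^*>0,\ D_i\le z\}$. Join distinct $i,k\in S_z$ if $k\in N_{j(i)}$ or $i\in N_{j(k)}$. An independent set, with the goods $j(i)$ and the weights $\alpha^*_i$, is an $\varepsilon$-niche family.

Let $\nu_i$ be the total spend of $i$ and her neighbors. Counting each edge from both ends gives
$$\sum_{i\in S_z}s_i^*\nu_i\le2\sum_{i\in S_z}s_i^*D_i\le2z\,s^*(S_z).$$
Give each $i$ an independent exponential clock of rate $s_i^*$, and keep those who ring before all their neighbors. They form an independent set. Its expected size and the Cauchy–Schwarz inequality give
$$r_\varepsilon\ge\sum_{i\in S_z}\frac{s_i^*}{\nu_i}\ge\frac{s^*(S_z)}{2z}.$$
A buyer with $s_i^*/D_i\ge y$ lies in $S_{\beta R/y}$. Therefore
$$\sum_is_i^*\cdot\frac{s_i^*}{D_i}\le\int_0^1\min\{R,\ 2\beta r_\varepsilon R/y\}\,dy=H(2\beta r_\varepsilon)R .\qquad∎$$

*Proof of Theorem 1(b).* Let $E_i=\sum_jx_{ij}^*(p_j-p_j^*)_+$. By Proposition 1, $\sum_iE_i\le\Delta\le\Phi R$.

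At the prices $p$, the bundle with shares $x_{ij}^*\min\{1,p_j^*/p_j\}$ costs at most $s_i^*$. Its value is at least $(s_i^*-E_i)/\alpha_i^*$. Since the SPPE bundle is optimal, $u_i\ge u_i^*-E_i/\alpha_i^*$. Also $u_i\le\hat u_i$.

Thus $u_i$, $u_i^*$ and $\hat u_i$ all lie between $u_i^*-E_i/\alpha_i^*$ and the upper bound of Lemma 2. Both sums in (b) are therefore at most
$$\Phi R+\varepsilon R+\sum_i(s_i^*)^2/D_i .\tag{3}$$
Apply Lemma 3, take the infimum over $\varepsilon$, and use $\Phi\le\Psi$. ∎

## 5. Relationship to Low Rank and Perfect Competition

### 5.1. Markets with Few Niches

Low rank bounds the niche number, with no assumption on the magnitudes of the values or the signs of the factors. The proof adapts the polytope approximation argument of Dudley (1974) and Bronshtein and Ivanov (1975). Call $(i,j)$ a *winning pair* if $\alpha_iv_{ij}=h_j(\alpha)>0$.

**Proposition 2.** *Let $V$ have rank at most $d$, and let $\alpha$ be positive. The winning pairs can be split into at most $C_d\,\varepsilon^{-(d-1)/2}$ classes such that $\alpha_kv_{kj}\ge(1-\varepsilon)h_j(\alpha)$ whenever $(i,j)$ and $(k,l)$ share a class. Here $C_d$ depends only on $d$. Consequently $r_\varepsilon\le C_d\,\varepsilon^{-(d-1)/2}$.*

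*Proof.* We may assume that the rank is exactly $d$. Write $\alpha_iv_{ij}=\langle a_i,w_j\rangle$ in $\mathbb R^d$, and let $K$ be the convex hull of the points $\pm a_i$. By John's theorem, we may choose coordinates so that $\mathbb B\subseteq K\subseteq\sqrt d\,\mathbb B$, where $\mathbb B$ is the unit ball. Rescale the goods so that $|w_j|=1$. Values are nonnegative, so $h_j(\alpha)=\max_{a\in K}\langle a,w_j\rangle\ge1$.

Map a winning pair $(i,j)$ to the point $a_i+w_j$ on the boundary of $K+\mathbb B$. This boundary is the image of the sphere of radius $\sqrt d+1$ under the nearest-point map, which is 1-Lipschitz. It can therefore be split into $C_d\,\varepsilon^{-(d-1)/2}$ sets of diameter at most $2\sqrt\varepsilon$. These define the classes.

For $(i,j)$ and $(k,l)$ in one class, both $\langle a_i-a_k,w_j\rangle$ and $\langle a_k-a_i,w_l\rangle$ are nonnegative. Their sum is
$$\langle a_i-a_k,\,w_j-w_l\rangle\le\tfrac14\,|a_i+w_j-a_k-w_l|^2\le\varepsilon .$$
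So $\alpha_kv_{kj}\ge h_j(\alpha)-\varepsilon\ge(1-\varepsilon)h_j(\alpha)$.

For the last claim, apply this to the submatrix and the weights of a niche family. Its pairs must lie in distinct classes. ∎

Real valuations are not exactly of low rank. The next result, proved in the e-companion, allows large idiosyncratic noise. This includes random targeting, which sets entries to zero.

**Proposition 3.** *Let $v_{ij}=\bar v_{ij}\xi_{ij}$, where $\bar V$ is fixed and the $\xi_{ij}\in[0,1]$ are independent. Suppose $\varepsilon<1/2$ and $\Pr(\xi_{ij}\ge1-\varepsilon)\ge q$ for all $i,j$. With probability at least $1-1/(nm)$,*
$$r_{2\varepsilon}(V)\le r_\varepsilon(\bar V)\,\big(1+8\ln(nm)/q\big).$$

**Example 1 (The complete-graph instances of CKSS).** Values are independent and uniform on $[0,1]$, and $B_i$ is uniform on $[0,\sum_jv_{ij}/n]$. A paced buyer has $B_i=s_i^*$, and an unpaced one has $nB_i\le\sum_jv_{ij}\le R$. So $\sum_iB_i\le2R$.

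By Hoeffding's inequality, $\sum_iB_i\ge m/8$ with probability at least $1-e^{-n/32}$, and then $\beta\le16/n$. Apply Proposition 3 to the all-ones matrix with $q=\varepsilon=\sqrt{\ln(nm)/n}$. With probability $1-o(1)$,
$$\Phi\le\Psi=O\Big(\ln n\,\sqrt{\ln(nm)/n}\Big).$$
So on this family, both the gaps between equilibria and the average gain from misreporting vanish as buyers are added.

### 5.2. Necessity and Sharp Rates

Call a family $\mathcal V$ of nonnegative matrices *closed* if $PVQ\in\mathcal V$ whenever $V\in\mathcal V$ and $P,Q$ are nonnegative matrices. This says that buyers and goods may be removed, copied, rescaled, and mixed. The nonnegative matrices of rank at most $d$ form a closed family.

**Theorem 2.** *Let $\mathcal V$ be closed, and consider all markets with valuations in $\mathcal V$ and arbitrary budgets. The following are equivalent.*

*(i) For every $\varepsilon$, the niche number $r_\varepsilon$ is bounded on $\mathcal V$.*

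*(ii) The largest revenue difference between two SPPE, divided by $R$, tends to zero uniformly as $\beta\to0$.*

*(iii) The average gain $\sum_i\alpha_i^*G_i/R$ tends to zero uniformly as $\beta\to0$.*

**Theorem 3.** *For valuations of rank at most $d$, with constants that depend only on $d$:*

*(a) $\Phi=O(\beta)$ if $d\le2$, $\Phi=O(\beta\ln(e/\beta))$ if $d=3$, and $\Phi=O(\beta^{2/(d-1)})$ if $d\ge4$.*

*(b) Both sums in Theorem 1(b) are $O(\beta^{2/(d+1)})R$.*

*For every $d\ge2$, there are such markets with $\beta\to0$ in which two SPPE differ in revenue by $\Omega(\beta^{2/(d-1)})R$. There are also such markets in which $\sum_i\alpha_i^*G_i=\Omega(\beta^{2/(d+1)})R$.*

The lower bounds in both theorems come from two examples.

**Example 2 (Multiplicity with small buyers).** There are $k$ buyers with unit budgets, arranged in couples. Each couple $(a,b)$ has two goods $g,g'$. Buyer $a$ values them at $(1,1)$ and buyer $b$ at $(1,1+\gamma)$, where $\gamma>0$ may depend on the couple. Everyone else values them at no more than $1/(1+\gamma)$.

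Give $g$ to $a$ and $g'$ to $b$, and set $\alpha_a=1$. For either choice $\alpha_b\in\{1,1/(1+\gamma)\}$, buyer $b$ pays exactly 1 and buyer $a$ pays $\alpha_b$. So both choices are equilibria. Their revenues are $k$ and $k-\sum\gamma/(1+\gamma)$, where the sum is over couples. Proposition 1 forces $R=k$, so $\beta=1/k$.

**Example 3 (Misreporting with small buyers).** Let $U$ be a nonnegative $k\times k$ matrix with unit diagonal and all other entries at most $1-\varepsilon$. Replace each row by a group of $\ell=\lceil1/\varepsilon\rceil$ identical buyers with budget $1/\ell$. At $\alpha=\mathbf 1$, each group shares its own good at price 1. This is both an SPPE and an FPPE. Utilities are zero, $R=k$, and $\beta=1/(k\ell)$.

Let one buyer report half her budget. There is then an SPPE in which her group uses the multiplier $P=1-1/(2\ell)>1-\varepsilon$ and shares its good at price $P$, while nothing else changes. Her utility is $(1/P-1)/(2\ell)\ge1/(4\ell^2)$. Every buyer has this option, so $\sum_i\alpha_i^*G_i\ge R/(4\ell)\ge\varepsilon R/8$.

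*Proof of Theorem 2.* Theorem 1 shows that (i) implies (ii) and (iii). Suppose (i) fails for some $\varepsilon$. Selecting and rescaling a niche family shows that $\mathcal V$ contains a matrix $U$ as in Example 3 for every $k$. So (iii) fails.

To refute (ii), take $k$ even, pair up the indices of $U$, and let $t=\varepsilon/4$. For a pair $(i,i')$, put $x=U_{ii'}$ and $y=U_{i'i}$, and define
$$a=\text{row }i,\quad b=\frac{\text{row }i+t\cdot\text{row }i'}{1+ty},\quad g=\text{col }i,\quad g'=\frac{\text{col }i+t\cdot\text{col }i'}{1+tx}.$$
The resulting matrix lies in $\mathcal V$. Within each couple the values are those of Example 2, with
$$\gamma=\frac{t^2(1-xy)}{(1+tx)(1+ty)}\in[t^2\varepsilon/4,\ t^2].$$
All other values are at most $(1+t)^2(1-\varepsilon)\le1-\varepsilon/2\le1/(1+\gamma)$. The two revenues differ by at least $\varepsilon^3R/256$, while $\beta=1/k\to0$. ∎

*Proof of Theorem 3.* Part (a) follows by inserting Proposition 2 into the integral that defines $\Phi$.

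For (b), apply Proposition 2 at $\alpha^*$ to the pairs $(i,j(i))$. Each $D_i$ is at least the total spend of the class of $i$, so each class contributes at most $\beta R$ to $\sum_i(s_i^*)^2/D_i$. Hence (3) is $O(\varepsilon+\beta\varepsilon^{-(d-1)/2})R$. Take $\varepsilon$ of order $\beta^{2/(d+1)}$.

For the lower bounds, let $\theta$ be small. The nonnegative orthant of $\mathbb R^d$ contains $k=\Theta(\theta^{-(d-1)})$ unit vectors at pairwise angles at least $\theta$. Use their Gram matrix in Example 3, with $\varepsilon=1-\cos\theta$. Then $\beta=\Theta(\theta^{d+1})$ and the average gain is $\Omega(\theta^2)$.

The orthant also contains $\Theta(\theta^{-(d-1)})$ pairs of unit vectors $(u,u')$ at angle $\theta$, with vectors from different pairs at angle at least $3\theta$. Let the two buyers of a couple, and also its two goods, be $u$ and $u'/\cos\theta$. Values are inner products. This is Example 2 with $\gamma=\tan^2\theta$, because outside values are at most $\cos3\theta/\cos^2\theta\le\cos^2\theta$. Here $\beta=\Theta(\theta^{d-1})$, and the revenues differ by $\tfrac12R\sin^2\theta$. ∎

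## 6. Computing Pacing Equilibria

We now drop the assumption that buyers are small. We use the approximation notion of Chen et al. (2024), which constrains every buyer.

**Definition 3.** A pair $(\alpha,x)$ is an *$\varepsilon$-approximate SPPE* if all of the following hold:

- $x_{ij}>0$ implies $\alpha_iv_{ij}\ge(1-\varepsilon)h_j(\alpha)$.
- Goods with a positive bid are fully allocated.
- Each spend $s_i=\sum_jx_{ij}p_j(\alpha)$ is at most $B_i$.
- $s_i\ge(1-\varepsilon)B_i$ whenever $\alpha_i<1-\varepsilon$.

### 6.1. An Approximation Scheme

**Theorem 4.** *Let $1/\varepsilon$ be an integer. In any market of input length $L$, an $\varepsilon$-approximate SPPE can be computed in time $(L/\varepsilon)^{O(r_\varepsilon)}$. In particular, there is a polynomial-time approximation scheme for every fixed rank.*

The idea is to guess the multipliers of the buyers who hold niches. Everyone else nearly pays her own bid, so her multiplier can be recovered from a first price equilibrium.

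*Proof.* A paced buyer has $B_i\le\alpha_i\sum_jv_{ij}$. So the powers of $1-\varepsilon$ needed to cover all equilibrium multipliers form a grid of size $\mathrm{poly}(L)/\varepsilon$.

Enumerate sets $E$ of buyers in order of increasing size, together with grid values $\tilde\alpha_i$ for $i\in E$. For each guess, do the following.

1. Give each $i\in E$ the valuations $\tilde\alpha_iv_{ij}$ and a budget too large to bind. Compute an FPPE of this market. Let $\tilde x$ be its allocation, and let $\tilde\alpha_i$ be its multiplier for each $i\notin E$.
2. Test by linear programming whether some allocation makes $\tilde\alpha$ an $\varepsilon$-approximate SPPE. If so, stop.

We show that some guess with $|E|\le r_\varepsilon$ succeeds. Take an exact SPPE $(\alpha,x)$. Let $E$ be the set of buyers who win a good with $p_j(\alpha)<(1-\varepsilon)h_j(\alpha)$. They form a niche family, so $|E|\le r_\varepsilon$. For $i\in E$, take the grid value with $(1-\varepsilon)\alpha_i<\tilde\alpha_i\le\alpha_i$. For $i\notin E$, note that
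$$(1-\varepsilon)F_{\{i\}}(\alpha,x)\le s_i\le F_{\{i\}}(\alpha,x).$$

The set $A=\{i:\alpha_i<\tilde\alpha_i\}$ avoids $E$, and its members are paced under $\alpha$. So $F_A(\alpha,x)\ge B(A)\ge F_A(\tilde\alpha,\tilde x)$, and $A$ is empty by Lemma 1.

The set $A'=\{i:\tilde\alpha_i<(1-\varepsilon)\alpha_i\}$ also avoids $E$, and its members are paced in step 1. So $F_{A'}(\tilde\alpha,\tilde x)=B(A')\ge F_{A'}((1-\varepsilon)\alpha,x)$, and $A'$ is empty too.

Thus $(1-\varepsilon)\alpha\le\tilde\alpha\le\alpha$. Every bid and every price under $\tilde\alpha$ is between $1-\varepsilon$ and 1 times its value under $\alpha$. Moreover, $\tilde\alpha_i<1-\varepsilon$ implies $\alpha_i<1$. Hence $(\tilde\alpha,x)$ satisfies Definition 3, and step 2 succeeds. ∎

By Proposition 3, the running time is quasi-polynomial with high probability for noisy fixed-rank valuations, when $\varepsilon$ and $q$ are fixed.

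### 6.2. Hardness at Constant Rank

The scheme cannot be made exact or fully polynomial unless all of PPAD is solvable in polynomial time.

**Theorem 5.** *For valuations of rank at most 4, finding an SPPE is PPAD-complete. It remains PPAD-hard to find an $\varepsilon$-approximate SPPE for inverse-polynomial $\varepsilon$.*

The proof is in the e-companion. It places the buyers on a moment curve, so that any two of them can be made the top two bidders on a good.

## 7. Dynamic and Multi-Slot Markets

### 7.1. Adaptive Pacing

In each of $T$ rounds, a good is drawn independently and uniformly from the $m$ goods and sold by a second price auction. Ties are broken arbitrarily. Buyer $i$ has total budget $T\rho_i$, where $\rho_i=B_i/m$.

Each buyer runs the adaptive pacing rule of Balseiro and Gur (2019), with no floor on the multiplier. She bids $\alpha_{it}$ times her value, capped by her remaining budget. She then pays $z_{it}$ and updates $w_{it}=1/\alpha_{it}$ by
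$$w_{i,t+1}=\max\{1,\ w_{it}+\eta(z_{it}-\rho_i)\},\qquad\eta=T^{-1/2}.$$

**Theorem 6.** *In every market, and from any initial multipliers in $(0,1]^n$,*
$$\frac1T\sum_{t=1}^T\mathbb E\,\|p(\alpha_t)-p^*\|_1\ \le\ 2\Delta+O(T^{-1/4})\ \le\ 2\Phi R+O(T^{-1/4}).$$
*The implied constant depends only on the market and the initial multipliers.*

The multipliers need not converge. The theorem says that in a thick market their oscillations barely affect prices.

### 7.2. Position Auctions

Let each good $j$ be a page with slot weights $c_{j1}\ge\dots\ge c_{jK}\ge0$. Slots are assigned in order of bids, and ties are broken by a lottery that is part of the equilibrium. Consider any payment rule that charges each winner at least her VCG price and at most her bid times her slot's weight. This includes VCG and GSP.

A pacing equilibrium again requires each expected spend to be at most $B_i$, with equality if $\alpha_i<1$. Define $\alpha^*$, $s^*$, $R$ and $\beta$ from a pacing equilibrium of the pay-your-bid rule, which exists by Afiouni and Kroer (2026a).

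**Theorem 7.** *Under any such payment rule, every pacing equilibrium has revenue in $[(1-\Phi_K)R,\,R]$, where*
$$\Phi_K=\int_0^1\min\{1,(2K-1)\beta r_\varepsilon\}\,d\varepsilon .$$

Thus VCG, GSP, and first price auctions are nearly revenue equivalent in thick paced markets. Both theorems of this section are proved in the e-companion.

## 8. Conclusion

When buyers are small and niches are few, second price pacing is nearly unique, nearly truthful on average, and well tracked by adaptive pacing (Theorems 1 and 6). For closed families of valuations, having few niches is also necessary for the first two properties (Theorem 2). Few niches make approximate equilibria tractable for all budgets (Theorem 4), although exact equilibria remain hard (Theorem 5).

Several questions remain open. Can exact equilibria be computed efficiently at rank 2 or 3? Can the running time in Theorem 4 be improved to $f(r_\varepsilon,\varepsilon)\,\mathrm{poly}(L)$? Does the incentive bound extend to position auctions? Finally, our worst-case rates deteriorate quickly with the rank, whereas $\Delta$ can be computed for any given market. It would be useful to measure it on real data.

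# E-Companion: Missing Proofs

## EC.1. Noisy Valuations

*Proof of Proposition 3.* Let $k=r_\varepsilon(\bar V)$ and $\ell=\lceil k(1+8\ln(nm)/q)\rceil$. Suppose $V$ has a $2\varepsilon$-niche family of size $\ell$. Call an ordered pair $a\ne b$ *close* if
$$\lambda_a\bar v_{i_aj_b}\ge(1-\varepsilon)\lambda_b\bar v_{i_bj_b}.$$
For a close pair, the niche inequality forces $\xi_{i_aj_b}<(1-2\varepsilon)/(1-\varepsilon)\le1-\varepsilon$.

A set of indices with no close pair is an $\varepsilon$-niche family for $\bar V$, so it has size at most $k$. By Turán's theorem there are at least $\ell(\ell/k-1)/2$ close pairs. They involve distinct entries of $\xi$.

There are at most $(nm)^\ell$ choices of buyers and goods. For each choice, the set of close pairs is determined by the signs of $\ell(\ell-1)$ linear functions of $\lambda\in\mathbb R^\ell$. So it takes at most $(2\ell^2)^\ell\le(2nm)^\ell$ values. By a union bound, such a family exists with probability at most
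$$\Big[2(nm)^2e^{-q(\ell/k-1)/2}\Big]^\ell\le\big[2(nm)^{-2}\big]^\ell\le\frac1{nm}.\qquad∎$$

## EC.2. PPAD-Hardness at Rank 4

*Proof of Theorem 5.* Membership in PPAD is due to Chen et al. (2024). For hardness we reduce from threshold games (Papadimitriou and Peng 2021).

An instance is a loopless directed graph on nodes $1,\dots,k$, with in-neighborhoods $I_a$. One must find $z\in[0,1]^k$ such that
$$\sum_{b\in I_a}z_b>0.6\ \Rightarrow\ z_a\le0.1,\qquad\sum_{b\in I_a}z_b<0.4\ \Rightarrow\ z_a\ge0.9 .$$
This problem is PPAD-hard (Deligkas et al. 2024). The gadgets below follow Chen et al. (2024) and Chen and Li (2025). What is new is their embedding in rank 4.

**Columns of rank 4.** The buyers are $0,1,\dots,k$. Put $\rho=1/(16k^5)$. For distinct buyers $a,b$ and $|\sigma|\le1/(4k)$, consider
$$f(t)=2k^4+a^2b^2-(t-a)^2(t-b)^2+\sigma t .$$
It lies in the span of the four functions $2k^4-t^4$, $t^3$, $t^2$ and $t$. On $\{0,\dots,k\}$ we have $0<f<4k^4$ and $f(a)-f(b)=\sigma(a-b)$. For $t\notin\{a,b\}$ we have $f(t)\le f(b)-3/4$.

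Divide by $f(b)$ and choose $\sigma$ suitably. For any rational $\mu\in[0,\rho]$, this gives a good that $a$ values at $1+\mu$, that $b$ values at 1, and that everyone else values in $(0,1-\rho]$. We say that $a$ *leads* this good. Any collection of such goods has rank at most 4, and no price exceeds 1.

**The market.** Let $\eta=\rho/10$, $\omega=1-\eta$ and $\varepsilon=\eta/(100k)$. Each node $a$ leads the following goods.

- A *floor good*, which she values at $1/\omega$ and buyer 0 values at 1.
- For each $b\in I_a$, an *edge good*, which she values at $1+\rho$ and $b$ values at 1.

Set $B_a=1+\omega|I_a|+\eta/2$ and $B_0=3m$. Take any $\varepsilon$-approximate SPPE. Buyer 0 spends at most $m$, so $\alpha_0\ge1-\varepsilon$.

**All multipliers are close to 1.** Let $a$ be a node with the smallest multiplier, and suppose $\alpha_a<(1-\varepsilon)^2\omega$. Then she cannot share her floor good. She also cannot share a good led by another node, because she bids at most $\omega<1-\varepsilon$ times the leader's bid.

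She therefore spends at most $|I_a|<(1-\varepsilon)B_a$. This forces $\alpha_a\ge1-\varepsilon$, a contradiction. Hence all multipliers lie in $[\omega-2\varepsilon,1]$.

It follows that buyers who value a good at most $1-\rho$ neither win it nor set its price. Each edge good goes entirely to its leader, at the price $\alpha_b$. So $s_a$ equals $\sum_{b\in I_a}\alpha_b$ plus a payment of at most 1 for the floor good of $a$.

**Decoding.** Put $z_a=\max\{0,(\alpha_a-\omega)/\eta\}$. Then $\omega+\eta z_a-2\varepsilon\le\alpha_a\le\omega+\eta z_a$.

Suppose $\sum_{b\in I_a}z_b>0.6$ and $z_a>0.1$. Then $\alpha_a/\omega>1+\eta/10>1/(1-\varepsilon)$, so $a$ wins her whole floor good at the price $\alpha_0$. Her spend is at least $B_a+0.1\eta-(2k+1)\varepsilon>B_a$, which is impossible.

Suppose instead that $\sum_{b\in I_a}z_b<0.4$. Then $s_a\le B_a-0.1\eta<(1-\varepsilon)B_a$, since $B_a\le k+1$. So $\alpha_a\ge1-\varepsilon$ and $z_a\ge0.9$.

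Thus $z$ solves the threshold game. ∎

## EC.3. Adaptive Pacing

*Proof of Theorem 6.* Let $\bar v=\max_{i,j}v_{ij}$ and $w_i^*=1/\alpha_i^*$. When $w_{it}\ge\bar v/\rho_i$, the payment is at most $\rho_i$, so $w_{it}$ does not increase. Hence all $w_{it}$ and $w_i^*$ are bounded by a constant $W$.

Summing the updates gives $\sum_{\tau\le t}(z_{i\tau}-\rho_i)\le W\sqrt T$. So the budget cap is inactive during the first $T'=T-O(\sqrt T)$ rounds. The remaining rounds contribute $O(T^{-1/2})$ to the average.

For $t\le T'$, the conditional expectation of $z_{it}$ given the past is $s_{it}/m$. Here $s_{it}$ is the second price spend of $i$ under some allocation that is valid for $\alpha_t$. Below, $\mathrm{avg}$ denotes the expectation averaged over these rounds.

**A potential inequality.** Let $\varphi_i:\mathbb R\to[-1,1]$ be nondecreasing and $\Lambda$-Lipschitz, with $\varphi_i(w_i^*)=0$. Put $\Gamma_i(w)=\int_{w_i^*}^w\varphi_i$. This function lies in $[0,W]$ on $[1,W]$, and it is nonincreasing below 1. Therefore
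$$\Gamma_i(w_{i,t+1})\le\Gamma_i(w_{it})+\eta\,\varphi_i(w_{it})(z_{it}-\rho_i)+O(\Lambda\eta^2).$$
Summing over $t$ and $i$ gives
$$\mathrm{avg}\sum_i\varphi_i(w_{it})(B_i-s_{it})\le O\big((1+\Lambda)T^{-1/2}\big).\tag{4}$$
We apply (4) twice. In both cases $\varphi_i$ is defined on $[1,\infty)$ and extended by a constant below 1.

**Prices are rarely too low.** Take $\varphi_i(w)=(1-w_i^*/w)_+$, so $\Lambda=1$. Write $\xi_{it}=\varphi_i(w_{it})=(1-\alpha_{it}/\alpha_i^*)_+$.

For $0<\lambda<1$, let $A_\lambda=\{i:\alpha_{it}<\lambda\alpha_i^*\}$. Lemma 1, applied to $\alpha_t$ and $\lambda\alpha^*$, gives $s_t(A_\lambda)\le\lambda B(A_\lambda)$. Integrating over $\lambda$,
$$\sum_i\xi_{it}(B_i-s_{it})\ge\int_0^1(1-\lambda)B(A_\lambda)\,d\lambda=\tfrac12\sum_iB_i\xi_{it}^2 .$$
By (4) and Jensen's inequality, $\mathrm{avg}\max_i\xi_{it}=O(T^{-1/4})$. Since $p_j(\alpha_t)\ge(1-\max_i\xi_{it})\,p_j(\alpha^*)$, we get
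$$\mathrm{avg}\sum_j\big(p_j^*-p_j(\alpha_t)\big)_+\le\Delta+O(T^{-1/4}).\tag{5}$$

**Average revenue is not too high.** Let $\sigma=T^{-1/4}$ and $\varphi_i(w)=-\min\{1,(w_i^*/w-1)_+/\sigma\}$, so $\Lambda\le W/\sigma$. For $1<\lambda<1+\sigma$, put
$$A=\{i:\lambda\alpha_i^*<\alpha_{it}\},\qquad J=\{j:\lambda p_j^*<h_j(\alpha_t)\}.$$
The members of $A$ are paced in the FPPE. Lemma 1 gives $B(A)\le p^*(J)$ and $s_t(A)\ge\sum_{j\in J}p_j(\alpha_t)$. Outside $J$ we have $p_j(\alpha_t)-p_j^*\le\sigma p_j^*$. Hence
$$s_t(A)-B(A)\ge\sum_jp_j(\alpha_t)-R-\sigma R .$$
The mean of the left side over $\lambda\in(1,1+\sigma)$ is $\sum_i\varphi_i(w_{it})(B_i-s_{it})$. So (4) gives
$$\mathrm{avg}\sum_jp_j(\alpha_t)\le R+O(T^{-1/4}).\tag{6}$$

Finally, $\|p-p^*\|_1=\big(\sum_jp_j-R\big)+2\sum_j(p_j^*-p_j)_+$. Combining (5) and (6) proves the theorem. ∎

## EC.4. Position Auctions

*Proof of Theorem 7.* Split page $j$ into layers $k=1,\dots,K$ of weight $c_{jk}-c_{j,k+1}$, where $c_{j,K+1}=0$. Layer $k$ gives one unit to each of the top $k$ bidders. VCG charges each of them the $(k+1)$-th highest bid, or zero if there is none.

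**A comparison within one layer.** Ignore buyers with zero value for the page. Let $b,b'$ be two positive bid vectors, and let $x,x'$ be the corresponding probabilities of winning a unit. Suppose $b_i\le b_i'$ on a set $A$ and $b_i\ge b_i'$ off $A$, where the inequalities are strict throughout at least one of the two sets. We claim that
$$\sum_{i\in A}x_ib_i'\le\sum_{i\in A}x_i'b_i'.\tag{7}$$
This is trivial if there are at most $k$ bidders, so assume there are more.

There cannot be both an $i\in A$ with $x_i>x_i'$ and an $l\notin A$ with $x_l'>x_l$. Such a pair would give $b_i'\ge b_i\ge b_l\ge b_l'\ge b_i'$ with one inequality strict. Since both allocations have total $k$, it follows that $x(A)\le x'(A)$.

Let $y$ be the $k$-th highest bid in $b'$. Then $(x_i'-x_i)(b_i'-y)\ge0$ for every $i$. Summing over $A$ proves (7).

**Upper bound.** Let $\alpha$ be a pacing equilibrium. Apply (7) in every layer, with $b$ the bids at $\alpha$ and $b'$ the bids at $\alpha^*$.

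First take $A=\{i:\alpha_i<\alpha_i^*\}$. If it is nonempty, its members pay $B(A)>0$. By (7), they also pay strictly less than $s^*(A)\le B(A)$. So $\alpha\ge\alpha^*$.

Next take $A=\{i:\alpha_i=\alpha_i^*\}$. By (7), its members pay at most $s^*(A)$. Every other buyer has $\alpha_i^*<1$ and pays at most $B_i=s_i^*$. So revenue is at most $R$.

**Lower bound.** VCG revenue is monotone in the bids, so revenue is at least the VCG revenue at $\alpha^*$. Let $g_i$ be the largest relative gap between the bid of $i$ and the VCG unit price, over the layers on which she spends at $\alpha^*$. Put $g_i=0$ if there are none. The VCG revenue at $\alpha^*$ is at least $R-\sum_ig_is_i^*$.

If $g_i>\varepsilon$, then on the corresponding page at most $K-1$ rivals bid at least $1-\varepsilon$ times her bid. Among the buyers with $g_i>\varepsilon$, join each one to these rivals. The resulting graph has average degree at most $2K-2$.

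By Turán's theorem, it has an independent set containing at least a $1/(2K-1)$ fraction of its vertices. That set is an $\varepsilon$-niche family. So at most $(2K-1)r_\varepsilon$ buyers have $g_i>\varepsilon$. Integrating over $\varepsilon$ gives $\sum_ig_is_i^*\le\Phi_KR$. ∎
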